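\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{transfer}[theorem]{Transfer Lemma}
\newtheorem{sublemma}{Lemma}[theorem]
\newtheorem*{mainthm}{Main Theorem}
\newtheorem*{boundarythm}{Boundary Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\renewcommand{\P}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\Sb}{\mathbb S}
\newcommand{\Lb}{\mathbb L}
\newcommand{\REG}{\text{\normalfont\scshape reg}}
\newcommand{\GCH}{\text{\normalfont\scshape gch}}
\newcommand{\ZFC}{\text{\normalfont\scshape zfc}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\of}{\subseteq}
\newcommand{\restrict}{\mathbin{\upharpoonright}}
\newcommand{\tup}[1]{\langle #1\rangle}

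\begin{document}
\title{Weak diamond (on the regulars) can fail wherever subtlety allows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
One class forcing makes the weak diamond on the regulars fail everywhere, while preserving all weakly compact, strongly unfoldable and strongly uplifting cardinals, the last two relative to any ground model predicate. A variant preserves all subtle sets and realizes any pattern of failures of $\Diamond_\kappa(\REG)$ not excluded by the argument of Jensen and Kunen. This extends theorems of Woodin, of Hauser, and of D\v zamonja and Hamkins, and answers a question of Garti and Shelah.
\end{abstract}

\section{Introduction}

Let $\kappa$ be regular and uncountable, and write $\REG$ for the class of regular cardinals. The principle $\Diamond_\kappa(\REG)$ provides a sequence $\tup{S_\gamma\mid\gamma<\kappa}$ such that every $B\of\kappa$ has $B\cap\gamma=S_\gamma$ at stationarily many regular $\gamma$. It implies the weak diamond $\Phi_\kappa(\REG)$ of Devlin and Shelah \cite{DS}, which says that for each $c:2^{<\kappa}\to2$ there is $g:\kappa\to2$ such that every $f:\kappa\to2$ has $c(f\restrict\gamma)=g(\gamma)$ at stationarily many regular $\gamma$. Both principles fail unless $\kappa$ is weakly Mahlo. Both hold if $\kappa$ is subtle, by a theorem of Jensen and Kunen \cite{JK}. Here a subset $E$ of an inaccessible cardinal $\delta$ is \emph{subtle} if, given a club $C\of\delta$ and sets $S_\gamma\of\gamma$ for $\gamma\in E$, there are $\alpha<\beta$ in $E\cap C$ with $S_\alpha=S_\beta\cap\alpha$. The cardinal $\delta$ is subtle if it is a subtle subset of itself.

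Three earlier theorems approach this upper bound. Woodin made $\Diamond_\kappa(\REG)$ fail at a weakly compact cardinal, Hauser \cite{Hau} at a $\Pi^m_n$-indescribable cardinal, and D\v zamonja and Hamkins \cite{DH} at a strongly unfoldable cardinal. The last two authors left open where, between strong unfoldability and subtlety, the exact boundary lies. As far as we know their theorem has not been improved, although that interval has since been populated by the strongly uplifting cardinals of Hamkins and Johnstone \cite{HJ} and the $C^{(n)}$-strongly unfoldable cardinals of Bagaria and L\"ucke \cite{BL}. In the other direction, L\"ucke \cite{Luc} proved $\Diamond_\kappa(\REG)$ for every strongly unfoldable $\kappa$ with $P(\kappa)\of\mathrm{HOD}_z$ for some $z\of\kappa$. Less was known about the weak diamond. It can fail outright at an inaccessible cardinal \cite{BGH}, but Garti and Shelah \cite[Question 1.12]{GS} asked whether $\Phi_\kappa(\REG)$ can fail at a weakly compact cardinal. We prove the following.

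\begin{mainthm}
There is a class forcing extension in which the $\GCH$ holds, $\Phi_\kappa(\REG)$ fails for every $\kappa$, and every weakly compact, strongly unfoldable or strongly uplifting cardinal of the ground model retains that property. Moreover, for each class $A$ of the ground model, all $A$-shrewd cardinals and all strongly $A$-uplifting cardinals are preserved.
\end{mainthm}

The relativized notions are defined in Section \ref{cardinals}. The $A$-shrewd cardinals stand to a subtle cardinal as the $A$-strong cardinals stand to a Woodin cardinal, so the theorem covers every level of the hierarchy leading from strong unfoldability to subtlety. The extension can have no subtle cardinals, however. To see what is possible when subtlety is kept, we first record what the Jensen--Kunen argument gives.

\begin{observation}\label{JKobs}
Let $X$ be the class of inaccessible $\kappa$ at which $\Diamond_\kappa(\REG)$ fails. Then $X$ contains every inaccessible cardinal that is not Mahlo, $X$ contains no subtle cardinal, and $X\cap\delta$ is not subtle in $\delta$ for any $\delta$.
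\end{observation}

\begin{proof}
The first claim is clear. Fix an inaccessible $\delta$. By recursion on inaccessible $\gamma\leq\delta$, choose if possible a set $S_\gamma\of\gamma$ and a club $C_\gamma\of\gamma$ with $S_\gamma\cap\xi\neq S_\xi$ for all inaccessible $\xi\in C_\gamma$. Call $\gamma$ \emph{good} when this is possible, and otherwise put $S_\gamma=\emptyset$. All members of $X$ up to $\delta$ are good. If $\alpha<\beta$ are good and $C_\alpha=C_\beta\cap\alpha$, then $\alpha\in C_\beta$, so $S_\alpha\neq S_\beta\cap\alpha$. Hence the good cardinals below $\delta$ form a nonsubtle set. If $\delta\in X$, then every inaccessible limit point of $C_\delta$ is good, and $\delta$ is not subtle by Lemma \ref{subtle} below.
\end{proof}

Call a class of inaccessible cardinals \emph{permitted} if it has these three properties. Our second theorem says that there are no further constraints.

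\begin{boundarythm}\leavevmode
\begin{enumerate}
\item A class $X$ of inaccessible cardinals is permitted if and only if there is a forcing extension, preserving all inaccessible cardinals, Mahlo cardinals and subtle sets, in which $X$ is exactly the class of inaccessible $\kappa$ where $\Diamond_\kappa(\REG)$ fails.
\item An inaccessible cardinal $\kappa$ is nonsubtle if and only if $\Diamond_\kappa(\REG)$ fails in a forcing extension preserving all subtle sets. This extension can be chosen so that, for every ground model class $A$, the cardinal $\kappa$ stays $A$-shrewd if it was $A$-shrewd, and stays strongly $A$-uplifting if it was strongly $A$-uplifting.
\end{enumerate}
Both statements also hold with $\Phi$ in place of $\Diamond$.
\end{boundarythm}

In this sense the boundary is subtlety itself. One cannot ask for a model with a subtle cardinal in which diamond on the regulars holds only at subtle cardinals, since by Observation \ref{JKobs} it holds somewhere below the least one.

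From \cite{Hau} and \cite{DH} we take the idea of performing each task $\kappa^+$ many times and permuting the copies to obtain a master condition. Two features are new. The coordinates of our forcing are themselves names, so there is no bookkeeping, and every small coherent system of swaps extends to an automorphism. Also, the colouring that refutes the weak diamond is generic, and its value on each club is chosen while the master condition is being built.

\section{Shrewd and Uplifting Cardinals}\label{cardinals}

We work in G\"odel--Bernays set theory with choice for sets. The reader may take all classes to be definable. Inaccessible means strongly inaccessible. Predicates are tacitly restricted to the structure in which they appear, and in a statement about an extension, $V_\lambda$ is computed in that extension.

The following facts are standard; see \cite{Bau} and the proof of \cite[Theorem 3]{DH}.

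\begin{lemma}\label{subtle}
Let $\delta$ be inaccessible.
\begin{enumerate}
\item If $E\of\delta$ is subtle, $C\of\delta$ is club and $a_\gamma\of V_\gamma$ for $\gamma\in E$, then there are Mahlo cardinals $\alpha<\beta$ in $E\cap C$ with $\tup{V_\alpha,\in,a_\alpha}\prec\tup{V_\beta,\in,a_\beta}$.
\item The nonsubtle subsets of $\delta$ are closed under finite unions. They include the nonstationary sets and the set of ordinals that are not Mahlo.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a bijection of $\delta$ with $V_\delta$, and shrink $C$ to consist of strong limit cardinals $\gamma$ that it maps onto $V_\gamma$. Expand $\tup{V_\gamma,\in,a_\gamma}$ by a short cofinal map into $\gamma$ if $\gamma$ is singular, and by a club of $\gamma$ without inaccessible members if $\gamma$ is inaccessible but not Mahlo. Code the elementary diagram as a subset of $\gamma$. Subtlety gives $\alpha<\beta$ with the first expansion elementary in the second. They cannot carry cofinal maps, which would be equal, nor clubs, since $\alpha$ would belong to the club at $\beta$. So both are Mahlo. For unions, intersect the two witnessing clubs and tag each $S_\gamma$ with the set it came from. The rest of 2 follows from the definition and 1.
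\end{proof}

\begin{definition}
Let $\kappa$ be inaccessible and let $A$ be a class.
\begin{enumerate}
\item $\kappa$ is \emph{$A$-shrewd} if, whenever $\lambda>\kappa$, $B\of V_\kappa$ and $\tup{V_\lambda,\in,A}\models\chi(\kappa,B)$, there are $\alpha<\bar\lambda<\kappa$ with $\tup{V_{\bar\lambda},\in,A}\models\chi(\alpha,B\cap V_\alpha)$.
\item $\kappa$ is \emph{$A$-uplifting to} a class $T$ of inaccessible cardinals if for each $B\of V_\kappa$ there are $\beta\in T$ above $\kappa$ and $B^*\of V_\beta$ with $\tup{V_\kappa,\in,A,B}\prec\tup{V_\beta,\in,A,B^*}$. It is \emph{strongly $A$-uplifting} if for each $\theta$ it is $A$-uplifting to the class of inaccessible cardinals above $\theta$.
\end{enumerate}
We omit $A$ when it is empty, and write $(A,X)$ when two predicates are used.
\end{definition}

Shrewdness is due to Rathjen \cite{Rat}. L\"ucke \cite{Luc} proved that a cardinal is shrewd if and only if it is strongly unfoldable in the sense of Villaveces \cite{Vil}. For empty $A$, strong $A$-upliftingness is the notion of \cite{HJ}. The next theorem places these cardinals in the hierarchy. Its proof is the one used for empty $A$ in \cite{DH} and \cite{HJ}.

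\begin{theorem}\label{cofinal}
An inaccessible $\delta$ is subtle if and only if, for every $A\of V_\delta$, stationarily many $\kappa<\delta$ are both $A$-shrewd and strongly $A$-uplifting in $V_\delta$.
\end{theorem}

\begin{proof}
Suppose $\delta$ is subtle and the conclusion fails for $A$. Then the inaccessible $\gamma$ lacking one particular property of the two form a subtle set. For each of them choose a counterexample, consisting of a set $B_\gamma\of V_\gamma$, an ordinal $\lambda_\gamma<\delta$ and, in the case of shrewdness, a formula. Lemma \ref{subtle} gives $\alpha<\beta$ with the same formula, with $\lambda_\alpha<\beta$ and with $\tup{V_\alpha,\in,A,B_\alpha}\prec\tup{V_\beta,\in,A,B_\beta}$. This refutes the counterexample at $\beta$ in the case of shrewdness, and the one at $\alpha$ in the other case.

Conversely, let $A$ code a club $C$ and a sequence $\tup{S_\gamma\mid\gamma<\delta}$. If $\kappa\in C$ is $A$-shrewd in $V_\delta$, reflect the statement ``$\kappa\in C$ and $B=S_\kappa$'' to obtain $\alpha\in C$ with $S_\alpha=S_\kappa\cap\alpha$.
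\end{proof}

\section{Warming Up at a Single Cardinal}\label{local}

Fix an inaccessible $\kappa$ and functions $F_\gamma:P(\gamma)\to P(\gamma)$ for the inaccessible $\gamma<\kappa$. We shall force that every sequence of sets $g(\gamma)\of\gamma$ can be read off from a single club by means of these functions.

A \emph{fibre} of $F_\gamma$ is a set $F_\gamma^{-1}\{y\}$ with $y\of\gamma$. A set is \emph{small} if it has size at most $\kappa$. A \emph{precondition} is a function $p$ with $|\dom p|<\kappa$ whose values are nonempty closed bounded subsets of $\kappa$. Write $p\leq q$ if $\dom q\of\dom p$ and $p(i)$ end-extends $q(i)$ for all $i\in\dom q$.

\begin{definition}\label{index}
By $\in$-recursion, an \emph{index} is a triple $i=\tup{D_i,\tau_i,\zeta_i}$ in which $D_i$ is a small closed set of indices, $\tau_i$ is a task over $D_i$, and $\zeta_i<\kappa^+$. The terms mean the following.

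A set $D$ of indices is \emph{closed} if $D_k\of D$ for all $k\in D$. For closed $D$, the poset $\Q_D$ consists of the preconditions $p$ with $\dom p\of D$ such that
\begin{itemize}
\item[$(*)$] whenever $k\in\dom p$ and $\gamma$ is an inaccessible limit point of $p(k)$, there is $\tup{q,\gamma,Y}\in\tau_k$ with $p\leq q$ and $p(k)\cap\gamma\in Y$.
\end{itemize}
A \emph{task over $D$} is a set of triples $\tup{q,\gamma,Y}$, with $q\in\Q_D$, $\gamma<\kappa$ inaccessible and $Y\of P(\gamma)$, such that
\begin{itemize}
\item[(i)] for each inaccessible $\gamma<\kappa$, the $q$ occurring with $\gamma$ form a predense subset of $\Q_D$, and
\item[(ii)] for some $\gamma_0<\kappa$, every $Y$ occurring with a $\gamma>\gamma_0$ is a fibre of $F_\gamma$.
\end{itemize}
The indices form a set $I\of H(\kappa^+)$, and we put $\Q=\Q_I$.
\end{definition}

Thus a task is essentially a name for a sequence of targets $Y$, and the coordinate $i$ adds a club $C_i\of\kappa$ whose initial segments hit them. We call $\tup{D_i,\tau_i}$ the \emph{type} of $i$ and $\zeta_i$ its \emph{label}. The \emph{depth} of $i$ is the least ordinal above the depths of all $k\in D_i$. Every small set of indices is contained in a small closed set. Note that $\Q$ is unchanged if boundedly many of the $F_\gamma$ are altered.

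A condition $p$ is \emph{$\mu$-high} if $\max p(i)>\mu$ for all $i\in\dom p$.

\begin{lemma}\label{basic}\leavevmode
\begin{enumerate}
\item $\Q$ is $\kappa^+$-c.c., and $\Q_D$ is a complete subposet for every closed $D$.
\item For $\mu<\kappa$, the $\mu$-high conditions form a dense ${\leq}\mu$-closed set. So $\Q$ adds no sequences of ordinals of length less than $\kappa$.
\item In the extension, for any $g$ with $g(\gamma)\of\gamma$ there is $i$ such that $F_\gamma(C_i\cap\gamma)=g(\gamma)$ at all inaccessible limit points $\gamma<\kappa$ of $C_i$. Hence $\Phi_\kappa(\REG)$ fails.
\item If $\dot Z$ names a small family of subsets of $\kappa$, then $\Vdash\dot C_i\notin\dot Z$ for all $i$ outside some small set.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose the conditions $p$ and $q$ have comparable values at each common index, and let $p\wedge q$ take the longer value everywhere. This is a condition, since each instance of $(*)$ is inherited from $p$ or from $q$. The $\Delta$-system lemma now gives the chain condition. If $D$ is closed, then $p\restrict D\in\Q_D$, and every extension of $p\restrict D$ in $\Q_D$ is compatible with $p$. This proves 1.

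Adding a point on top of a value $p(i)$, or adding a new coordinate with a singleton value, creates no limit points. So the $\mu$-high conditions are dense and each $C_i$ is club. Define the \emph{limit} of a descending sequence of $\mu$-high conditions, of cofinality at most $\mu$, by taking the closure of the union at each coordinate. A new top point is above $\mu$ and has cofinality at most $\mu$, so $(*)$ asks nothing of it. This proves 2.

For 3, choose for each inaccessible $\gamma<\kappa$ a maximal antichain deciding $\dot g(\gamma)$. These antichains all lie in $\Q_D$ for some small closed $D$. Let $\tau$ consist of the triples $\tup{q,\gamma,F_\gamma^{-1}\{y\}}$ where $q$ is in the antichain for $\gamma$ and forces $\dot g(\gamma)=y$. By $(*)$, the index $i=\tup{D,\tau,0}$ is as required. Now colour $s\in2^\gamma$, for inaccessible $\gamma$, according to whether $0\in F_\gamma(s^{-1}\{1\})$. Given any $g:\kappa\to2$, we obtain a club $C_i$ whose characteristic function has colour $1-g(\gamma)$ at all its inaccessible limit points. So $\Phi_\kappa(\REG)$ fails.

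For 4, the chain condition gives a small closed $D$ such that $\dot Z$ is equivalent to a $\Q_D$-name. Let $i\notin D$, let $\dot z$ be a $\Q_D$-name for a subset of $\kappa$, and let $p$ be a condition with $i\in\dom p$. Fix $\eta>\max p(i)$ and extend $p$ within $D$ to decide whether $\eta\in\dot z$. Then put $\eta$ or $\eta+1$ on top of $p(i)$ so as to force $\dot C_i\neq\dot z$.
\end{proof}

Let $D$ be closed. An injection $e:D\to I$ acts on preconditions by moving their coordinates, and on tasks by acting on the first entry of each triple. It is a \emph{copy map} if $e(i)$ has type $\tup{e[D_i],e(\tau_i)}$ for every $i\in D$.

\begin{lemma}\label{copy}
Let $e:D\to I$ be a copy map.
\begin{enumerate}
\item The set $e[D]$ is closed, and $e:\Q_D\cong\Q_{e[D]}$. If $i$ is any index with $D_i\of D$, then $\tup{e[D_i],e(\tau_i),\zeta}$ is an index for every $\zeta<\kappa^+$.
\item If $D$ is small, then $e$ extends to a copy map of $I$ onto $I$, and so to an automorphism of $\Q$.
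\end{enumerate}
Moreover, $\Q$ is weakly homogeneous.
\end{lemma}

\begin{proof}
The map $e$ turns $(*)$ for $p$ at $k$ into $(*)$ for $e(p)$ at $e(k)$, and isomorphisms preserve predensity. This gives 1.

For 2, fix a type $t$. The members of $D$ of type $t$ have images of a common type, so $e$ induces a small partial injection on their labels. Extend it to a permutation $\sigma_t$ of $\kappa^+$. For $i$ of type $t$ define recursively
\[
\pi(i)=\tup{\pi[D_i],\ \pi(\tau_i),\ \sigma_t(\zeta_i)}.
\]
Suppose inductively that $\pi$ is a depth-preserving copy map of the indices of depth less than $\xi$ onto themselves. By 1, applied to this map and its inverse, $\pi$ permutes the types of depth $\xi$, and hence the indices of depth $\xi$. So $\pi$ is a copy map of $I$ onto $I$. It extends $e$, by induction on depth.

Finally, given $p,q\in\Q$, take a small closed $D\supseteq\dom p$ and $\zeta^*<\kappa^+$ above all labels in $\dom q$. The recursion $e(i)=\tup{e[D_i],e(\tau_i),\zeta^*+\zeta_i}$ defines a copy map on $D$. An automorphism extending it moves $\dom p$ off $\dom q$.
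\end{proof}

\section{The Main Theorem}

Fix a class $X$ of inaccessible cardinals containing all those that are not Mahlo. Let $\P$ be the following class iteration, with direct limits at inaccessible cardinals and inverse limits elsewhere. Stage $\lambda$ is trivial unless $\lambda$ is an infinite cardinal of $V[G_\lambda]$, and then it has two \emph{steps}.
\begin{itemize}
\item The first step $\Q(\lambda)$ is trivial if $\lambda\notin X$. If $\lambda\in X$, it is the poset of Section \ref{local}, computed in $V[G_\lambda]$ from the functions $F_\gamma$ added at earlier stages.
\item The second step $\F_\lambda$ consists of the partial functions from $P(\lambda)$ to $P(\lambda)$ of size at most $\lambda$. It adds a total function $F_\lambda$.
\end{itemize}
Write $\P^*_\lambda=\P_\lambda*\dot\Q(\lambda)$, and let $G\of\P$ be generic. We identify names that are forced to be equal, and use standard facts on Easton iterations and on lifting embeddings \cite{Cum,Fri}.

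\begin{lemma}\label{iteration}\leavevmode
\begin{enumerate}
\item The forcing after $\P_\mu$ has a dense ${\leq}\rho$-closed part for each $\rho<\mu$. The forcing after $\P^*_\mu$ has a dense ${\leq}\mu$-closed part.
\item $V[G]$ satisfies $\ZFC+\GCH$ and has the same inaccessible cardinals as $V$. For inaccessible $\kappa$, the poset $\P_\kappa\of V_\kappa$ is uniformly definable in $\tup{V_\kappa,\in,X}$, we have $V[G]_\kappa=V_\kappa[G_\kappa]$, and all subsets of this set are added by $\P^*_\kappa$.
\item In $V[G]$, if $\kappa\in X$ then $\Phi_\kappa(\REG)$ fails, and if $\kappa\notin X$ is inaccessible then $\Diamond_\kappa(\REG)$ holds.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\P^*_\mu$ is smaller than every inaccessible above $\mu$, the remainder is an Easton iteration in the intermediate model. For 1, use the conditions whose $\Q$-coordinates are forced to be $\rho$-high, or $\mu$-high. Such progressively closed iterations preserve $\ZFC$ and satisfy the forcing theorem, also with ground model classes as predicates. If $\kappa$ is inaccessible and $\rho<\kappa$, then every $\rho$-sequence of ordinals is added by $\P_{\rho+1}\in V_\kappa$. So $\kappa$ stays inaccessible, and the other claims about $\kappa$ in 2 follow. The $\GCH$ holds because $\F_\lambda$ forces $2^\lambda=\lambda^+$ and no subsets of $\lambda$ are added later.

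The first half of 3 follows from Lemma \ref{basic}. If $\kappa\notin X$ is inaccessible, then it is Mahlo and all its subsets lie in $V[G_\kappa]$. Put $S_\gamma=F_\gamma(\emptyset)$. Let $p\in\P_\kappa$, and let $\dot B$ and $\dot C$ name a subset and a club subset of $\kappa$. Choose an inaccessible $\gamma$ with $p\in V_\gamma$ such that $V_\gamma$ is elementary in $V_\kappa$ with respect to $\P_\kappa$ and the forcing relations for membership in $\dot B$ and $\dot C$. Then $\gamma\in\dot C$ is forced, and $\dot B\cap\gamma$ has a $\P_\gamma$-name. Extend $p$ at the step $\F_\gamma$ to make this set the value $F_\gamma(\emptyset)$.
\end{proof}

From now on $\varphi$ and $\psi$ are formulas that may mention sets and classes of $V$. The next proof adapts the usual one for iterations of definable homogeneous forcing; compare \cite{DF}.

\begin{lemma}\label{symmetry}
Let $\kappa$ be inaccessible.
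\begin{enumerate}
\item Every sentence $\varphi$ is decided by the trivial condition.
\item If $V[G]\models\exists B\of V_\kappa\,\varphi(B)$, then $\Vdash\varphi(\dot B)$ for some $\P^*_\kappa$-name $\dot B$ for a subset of $V_\kappa$.
\item If $G$ begins with $G_\kappa*H$ and $\pi\in V[G_\kappa]$ is an automorphism of $\Q(\kappa)$, then $V[G]=V[G']$ for a generic $G'$ beginning with $G_\kappa*\pi[H]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $S$ be a set of stages with $S\cap\beta$ bounded in every inaccessible $\beta$. For each step $s$ let $\dot\sigma_s$ name an automorphism of the forcing at that step, the identity outside $S$. Define an automorphism $\sigma$ of $\P$ recursively, letting $\sigma(p)(s)$ name $\dot\sigma_s(\sigma_{<s}(p(s)))$, where $\sigma_{<s}$ is the part already defined, acting on names. This makes sense provided that $\sigma_{<s}$ fixes the name for the forcing at step $s$. It does for $\F_\lambda$, which is definable from $\lambda$. It does for $\Q(\beta)$, which is definable from $\beta$ and any tail of $\tup{F_\gamma\mid\gamma<\beta}$, because $F_\gamma$ is fixed for $\gamma\notin S$. Supports are preserved, so limit stages cause no difficulty. Taking $S=\{\kappa\}$ gives 3.

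Every step is weakly homogeneous, by Lemma \ref{copy} and, for $\F_\lambda$, by permuting arguments. Suppose $p$ and $q$ are compatible before a step $s_0$. Let $S$ be the union of their supports, and choose the $\dot\sigma_s$ recursively, trivial before $s_0$, so that $\sigma(p)(s)$ is forced to be compatible with $q(s)$ for $s\geq s_0$. Then $\sigma(p)$ is compatible with $q$. Consequently, if $\dot B$ is a name for the forcing before $s_0$ and $p\Vdash\varphi(\dot B)$, then the part of $p$ before $s_0$ forces this too. Statement 1 follows. Under the hypothesis of 2, densely many conditions of $\P^*_\kappa$ therefore force $\varphi$ of some $\P^*_\kappa$-name, and we mix these names along a maximal antichain.
\end{proof}

We next code names by subsets of $V_\kappa$, for inaccessible $\kappa$. A \emph{presentation} is a $\P_\kappa$-name in $H(\kappa^+)$ for a pair $\tup{D,R}$, where $D$ is a small closed set of indices for $\Q(\kappa)$, empty if $\kappa\notin X$, and $R\of\Q_D\times V_\kappa[G_\kappa]$. It presents the $\P^*_\kappa$-name for
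\[
\{x\mid\tup{q,x}\in R\text{ for some }q\in H\},
\]
where $H$ is the generic filter on $\Q(\kappa)$. Since $\Q(\kappa)$ is $\kappa^+$-c.c.\ and $|\P_\kappa|\leq\kappa$, every $\P^*_\kappa$-name for a subset of $V_\kappa[G_\kappa]$ has a presentation.

By a \emph{$\kappa$-model} we mean a transitive $M\models\ZFC^-$ of size $\kappa$ with $V_\kappa\in M$. If $X\cap\kappa\in M$, then $M[G_\kappa]$ contains $V_\kappa[G_\kappa]$ and $\tup{F_\gamma\mid\gamma<\kappa}$. Preconditions on a set that is small in $M[G_\kappa]$ are coded in $V_\kappa[G_\kappa]$. By induction on depth, therefore, whatever $M[G_\kappa]$ takes to be a small closed set $D$ of indices really is one, and $\Q_D$ is computed correctly there. So anything that $M$ regards as a presentation is one. The converse holds if $M\prec H(\kappa^+)$.

Fix a class $A$ of $V$. A \emph{code at $\kappa$} is a set $a=(\{0\}\times\varepsilon)\cup(\{1\}\times h)$ with the following properties. The structure $\tup{\kappa,\varepsilon}$ is isomorphic to a $\kappa$-model $M$. The map $h:V_\kappa\to\kappa$ sends each set to the ordinal representing it. The ordinal $0$ represents $\tup{V_\kappa,X\cap\kappa,A\cap V_\kappa,\sigma}$ for some $\sigma$ that $M$ regards as a presentation. Let $\dot B_a$ be the name presented by $\sigma$. The name in Lemma \ref{symmetry}(2) can always be taken of this form.

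For inaccessible $\alpha<\beta$, write $(\alpha,a)\prec(\beta,b)$ if
\[
\tup{V_\alpha,\in,X,A,a}\prec\tup{V_\beta,\in,X,A,b}\qquad\text{and}\qquad\alpha\in X\Leftrightarrow\beta\in X.
\]
Being a code is expressed by a first-order theory of these structures, since they contain all their $\omega$-sequences and so detect ill-foundedness. Hence $a$ is then a code if and only if $b$ is. In that case, as in \cite{DH} and \cite{HJ}, the inclusion of $\alpha$ in $\beta$ induces an elementary $j:M\to N$ between the coded models. It fixes $V_\alpha$ pointwise and maps the distinguished quadruple of $M$ to that of $N$.

\begin{transfer}\label{transfer}
Suppose $a$ and $b$ are codes with $(\alpha,a)\prec(\beta,b)$, and that $\Vdash\varphi(\dot B_a)$ and $\Vdash\psi(\dot B_b)$. Then in $V[G]$ there are $B$ and $B^*$ with $\varphi(B)$, $\psi(B^*)$ and
\[
\tup{V_\alpha,\in,A,B}\prec\tup{V_\beta,\in,A,B^*}.
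\]
\end{transfer}

\begin{proof}
By Lemma \ref{symmetry}(1) it suffices to find one generic extension in which this holds. Let $j:M\to N$ be the induced embedding. It sends $\P_\alpha$ to $\P_\beta$ and fixes each condition, so for every generic $G_\beta$ it lifts to $j:M[G_\alpha]\to N[G_\beta]$. Fix $G_\alpha$, put $W=V[G_\alpha]$, and let $\tup{D,R}$ be the value of the presentation coded by $a$. If $\alpha\notin X$, then $D=\emptyset$ and this lift already suffices. So assume $\alpha,\beta\in X$.

Over $W$, the forcing through $\Q(\beta)$ is $\Q(\alpha)*\dot\Sb*\dot\Q(\beta)$, where $\Sb$ begins with $\F_\alpha$ and has a dense ${\leq}\alpha$-closed subset. In statements forced by $\Sb$, the letter $j$ refers to the lifted embedding. A condition $v\in\Q_D$ has size less than $\alpha$, so $j(v)$ has domain $j[\dom v]$ and the value $v(k)$ at $j(k)$.

\begin{sublemma}
There is a copy map $e\in W$ with domain $D$ such that, for every $W$-generic $H\of\Q(\alpha)$, some $\tup{s,\dot q}\in\Sb*\dot\Q(\beta)$ has the following property: $s$ forces that $\dot q(j(i))$ end-extends $C_{e(i)}\cup\{\alpha\}$ for all $i\in D$.
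\end{sublemma}

\begin{proof}
In $W$, enumerate $D$ without repetition as $\tup{i_\xi\mid\xi<\theta}$ in order of nondecreasing depth, with $\theta<\alpha^+$. Working in $W$, we choose the indices $e(i_\xi)$ together with $\Q(\alpha)$-names for a descending sequence of conditions $\tup{s_\xi,\dot q_\xi}$, for $\xi\leq\theta$. Each $s_\xi$ will lie in the dense closed subset of $\Sb$, and will force that $\dot q_\xi$ is $\alpha$-high and that
\begin{itemize}
\item[(a)] $\dot q_\xi(j(i_\eta))$ end-extends $C_{e(i_\eta)}\cup\{\alpha\}$ for $\eta<\xi$;
\item[(b)] $j(i_\eta)\notin\dom\dot q_\xi$ for $\xi\leq\eta<\theta$.
\end{itemize}
Begin with the trivial condition. At a limit $\xi$, take a lower bound of the $s_\eta$, and let $\dot q_\xi$ name the limit of the $\dot q_\eta$ as in Lemma \ref{basic}. Its domain is the union of the earlier domains, so (a) and (b) persist.

For the successor step let $i=i_\xi$, and argue for a moment in $W[H]$ for an arbitrary $H$. After forcing with $\Sb$ below $s_\xi$, the set $j(\tau_i)$ is a task over $j(D_i)$, and $\alpha$ is an inaccessible cardinal below $\beta$. By clause (i) of Definition \ref{index}, there is $\tup{u,\alpha,Y}\in j(\tau_i)$ with $u$ compatible with $q_\xi\restrict j(D_i)$, and hence with $q_\xi$. The bound $\gamma_0$ in clause (ii) for $\tau_i$ is below $\alpha$ and is fixed by $j$. So $Y=F_\alpha^{-1}\{y\}$ for some $y\of\alpha$, and $y\in W[H]$ by closure. Choose $s'\leq s_\xi$, a set $y$ and a name $\dot u$ such that $s'$ forces all this. Let $f$ be the $\F_\alpha$-coordinate of $s'$.

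By the maximum principle, $W$ has $\Q(\alpha)$-names for $s'$, $y$, $\dot u$ and $f$. The domain of $f$ is a family of at most $\alpha$ sets, whereas there are $\alpha^+$ many indices of type $\tup{e[D_i],e(\tau_i)}$. By Lemma \ref{basic}(4) we may choose \emph{in $W$} an index $e(i)$ of this type, not used before, with
\[
\Vdash_{\Q(\alpha)}\dot C_{e(i)}\notin\dom\dot f.
\]
Now extend $s'$ by adding $\tup{C_{e(i)},y}$ to $f$, and extend further into the dense closed set to get $s_{\xi+1}$. Obtain $q_{\xi+1}$ from $q_\xi\wedge u$ by adding top points to make it $\alpha$-high, and then giving it the value $C_{e(i)}\cup\{\alpha,\alpha+1\}$ at $j(i)$. That coordinate was unused, by (b) and because $\dom u\of j(D_i)$. For $k\in D$ we have $j(k)\in j(D_i)$ only if $k\in D_i$, so (b) is maintained.

It remains to check $(*)$ for $q_{\xi+1}$ at $j(i)$. At the limit point $\alpha$ it is witnessed by $\tup{u,\alpha,Y}$, since we arranged $F_\alpha(C_{e(i)})=y$. Let $\gamma<\alpha$ be an inaccessible limit point of $C_{e(i)}$. By $(*)$ for conditions in $H$, there is $\tup{v,\gamma,Y'}\in\tau_i$ with $e(v)\in H$ and $C_{e(i)}\cap\gamma\in Y'$. Then $\tup{j(v),\gamma,Y'}\in j(\tau_i)$. Also $q_\xi\leq j(v)$ by (a), because $\dom v\of D_i$ and all members of $D_i$ precede $i$. So $q_{\xi+1}$ is a condition.

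The final condition $\tup{s_\theta,\dot q_\theta}$ is as required.
\end{proof}

Take a generic $G$ that begins with $G_\alpha*H$ and contains this condition, and let $H^*$ be its component in $\Q(\beta)$. The filter $H^e=\{v\in\Q_D\mid e(v)\in H\}$ is $W$-generic for $\Q_D$, and $q\leq j(v)$ for all $v\in H^e$. So $j$ lifts to
\[
j:M[G_\alpha][H^e]\longrightarrow N[G_\beta][H^*\cap\Q_{j(D)}].
\]
Let $B$ be the set determined by $R$ and $H^e$. Then $B^*=j(B)$ is the value of $\dot B_b$ under $G$, so $\psi(B^*)$ holds. Since $j$ fixes $V_\alpha[G_\alpha]$ pointwise and sends $A\cap V_\alpha$ to $A\cap V_\beta$, we have the required elementarity. Finally, Lemma \ref{copy} extends $e$ in $W$ to an automorphism $\pi$ of $\Q(\alpha)$, and $H^e=\pi^{-1}[H]\cap\Q_D$. By Lemma \ref{symmetry}(3), the set $B$ is the value of $\dot B_a$ under a generic $G'$ with $V[G']=V[G]$. So $\varphi(B)$ holds in $V[G]$.
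\end{proof}

\begin{theorem}\label{preservation}
Let $\kappa$ be inaccessible and let $A$ be a class of $V$.
\begin{enumerate}
\item If $\kappa$ is $(A,X)$-uplifting to $T$ and $T\cup\{\kappa\}\of X$, then $\kappa$ is $A$-uplifting to $T$ in $V[G]$.
\item If $\kappa$ is $(A,X)$-shrewd, then it is $A$-shrewd in $V[G]$.
\item If $\kappa$ is Mahlo, then it is Mahlo in $V[G]$.
\item If $\kappa$ is weakly compact and $X$ contains all inaccessible cardinals, then $\kappa$ is weakly compact in $V[G]$.
\item A set $E\of\kappa$ of $V$ is subtle in $V[G]$ if and only if $\kappa\notin X$ and $E\setminus X$ is subtle in $V$.
\end{enumerate}
\end{theorem}

\begin{proof}
For 1, let $\varphi(B)$ say that $\tup{V_\kappa,\in,A,B}$ has no extension of the required kind. If $V[G]$ has such a $B$, then $\Vdash\varphi(\dot B_a)$ for some code $a$. In $V$ find $\beta\in T$ and $b$ with $(\kappa,a)\prec(\beta,b)$. The Transfer Lemma produces a set that satisfies $\varphi$ and nevertheless has such an extension, a contradiction.

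For 2, suppose that $\lambda$, $\chi$ and some $B$ form a counterexample in $V[G]$. Let $\psi(B)$ say that $\tup{V_\lambda,\in,A}\models\chi(\kappa,B)$ and that this does not reflect below $\kappa$. Take a code $b$ with $\Vdash\psi(\dot B_b)$, and let $C\of\kappa$ be the club of heights of elementary initial segments of $\tup{V_\kappa,\in,X,A,b}$. For large $\mu$, the poset $\P_\mu$ forces $|V_\lambda|<\mu$. Whenever it does, later stages add nothing to $V_\lambda$, by Lemma \ref{iteration}(1). So the following holds in $V$:
\begin{quote}
$\kappa$ is inaccessible, $C$ is unbounded in $\kappa$, $b$ is a code at $\kappa$, and for some $\mu>\lambda>\kappa$ the poset $\P_\mu$ forces both $|V_\lambda|<\mu$ and $\tup{V_\lambda,\in,A}\models\chi(\kappa,\dot B_b)$.
\end{quote}
This holds in some $\tup{V_\nu,\in,A,X}$ satisfying a large finite fragment of set theory, and it is true whenever it holds in such a structure. Reflect it, together with that fragment and the truth value of $\kappa\in X$. We obtain $\alpha<\bar\lambda<\kappa$ such that $a=b\cap V_\alpha$ satisfies $(\alpha,a)\prec(\kappa,b)$, and $\P$ forces $\tup{V_{\bar\lambda},\in,A}\models\chi(\alpha,\dot B_a)$. The Transfer Lemma gives $B^*$ with $\psi(B^*)$ and $\tup{V_{\bar\lambda},\in,A}\models\chi(\alpha,B^*\cap V_\alpha)$, a contradiction.

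For 3, the case $\kappa\notin X$ follows from Lemma \ref{iteration}(3). Suppose $\kappa\in X$ and that $\dot B_b$ is forced to be a club without inaccessible members. With $C$ as above, let $\alpha$ be the least inaccessible limit point of $C$. It is not Mahlo, so $\alpha\in X$ and $(\alpha,b\cap V_\alpha)\prec(\kappa,b)$. The Transfer Lemma gives such a club that is unbounded in $\alpha$, and so contains $\alpha$. This is absurd.

For 4, suppose $\dot B_b$ is forced to satisfy a $\Pi^1_1$ statement $\forall Z\,\chi$ over $V_\kappa$ that does not reflect. The assertion that $\forall Z\,\chi$ is forced of $\dot B_b$ is equivalent to this: for every $\kappa$-model $M'$ containing $b$ and every $\sigma'$ that $M'$ regards as a presentation, $M'$ believes that $\chi$ is forced of $\dot B_b$ and the name presented by $\sigma'$. Indeed, every $Z$ has a presentation, and $M'$ is correct because only the complete subforcing $\P_\kappa*\dot\Q_{D\cup D'}$ for the two presentations is involved. So the assertion is $\Pi^1_1$ in $b$, uniformly in $\kappa$. Reflect it in $V$ to an inaccessible $\alpha\in C$, and apply the Transfer Lemma as in 2.

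For 5, suppose first that $E$ is subtle in $V[G]$. By Lemma \ref{iteration}(3) and Observation \ref{JKobs}, we have $\kappa\notin X$, and $E\setminus X$ is subtle in $V[G]$. It is then subtle in $V$.

Conversely, assume that $\kappa\notin X$ and $E\setminus X$ is subtle in $V$. The subsets of $\kappa$ in $V[G]$ are added by $\P_\kappa$, which is $\kappa$-c.c.\ because $\kappa$ is Mahlo. So it suffices to consider a club $C\in V$, a condition $p\in\P_\kappa$, and $\P_\kappa$-names $\dot S_\gamma$ for subsets of $\gamma$. For each inaccessible $\gamma\in E\setminus X$ the step $\Q(\gamma)$ is trivial, so some $p_\gamma\leq p$ forces $\dot S_\gamma$ to equal a $\P_\gamma$-name $\dot T_\gamma$. Shrink $C$ so that $p_\gamma\in\P_\beta$ whenever $\gamma<\beta\in C$. Apply Lemma \ref{subtle} to predicates coding $p_\gamma\restrict\gamma$ and the forcing relations for $\xi\in\dot T_\gamma$ and $\xi\notin\dot T_\gamma$. We get $\alpha<\beta$ in $E\cap C$ with $p_\alpha\restrict\alpha=p_\beta\restrict\beta$ and $\Vdash\dot T_\alpha=\dot T_\beta\cap\alpha$. Then $p_\alpha$ and $p_\beta$ are compatible, and together they force $\dot S_\alpha=\dot S_\beta\cap\alpha$.
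\end{proof}

\begin{proof}[Proof of the Main Theorem]
Let $X$ be the class of all inaccessible cardinals. It is definable in every $V_\lambda$, so the predicate $X$ in Theorem \ref{preservation} may be dropped. That theorem, with the equivalence of shrewdness and strong unfoldability, gives the preservation claims. By Lemma \ref{iteration}, the $\GCH$ holds and $\Phi_\kappa(\REG)$ fails at each inaccessible $\kappa$. The remaining regular uncountable cardinals are successors, where it fails trivially.
\end{proof}

\begin{corollary}
The existence of a weakly compact cardinal is equiconsistent with the $\GCH$ together with the failure of $\Phi_\kappa(\REG)$ at a weakly compact $\kappa$. The same holds for strongly unfoldable and for strongly uplifting cardinals.
\end{corollary}

\begin{proof}[Proof of the Boundary Theorem]
The implications from right to left follow from Observation \ref{JKobs}, applied in the extension. Suppose $X$ is permitted, and force with the corresponding $\P$. If $E\of\delta$ is subtle in $V$, then $\delta\notin X$ and $E\setminus X$ is subtle. So statement 1, for both principles, follows from Lemma \ref{iteration} and Theorem \ref{preservation}(3,5).

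For statement 2 we may assume that $\kappa$ is Mahlo and not subtle. We first add a suitable $X$ generically. Let $\Lb$ be the Easton product whose conditions are partial functions from the nonsubtle Mahlo cardinals to $2$, with domain a set bounded in each inaccessible cardinal. Let $\Lb_\mu$ be its part below $\mu$. By the usual factoring, $\Lb$ preserves $\ZFC$ and the inaccessible and Mahlo cardinals. For inaccessible $\gamma$, the poset $\Lb_\gamma\of V_\gamma$ is uniformly definable in $V_\gamma$ and adds all new subsets of $V_\gamma$, and it is $\gamma$-c.c.\ if $\gamma$ is Mahlo. Let $K$ be a generic function with $K(\kappa)=1$. Let $X$ consist of the inaccessible cardinals that are not Mahlo, together with the $\gamma$ having $K(\gamma)=1$. We verify in $V[K]$ the hypotheses of Theorem \ref{preservation}.

If $E\of\delta$ is subtle in $V$, then $\delta\notin X$, and $E\setminus X$ is subtle in $V[K]$. To see this, repeat the last paragraph of the proof of Theorem \ref{preservation} with $\Lb_\delta$ in place of $\P_\kappa$. Use the Mahlo $\gamma\in E$ above the domain of $p$, and choose $p_\gamma$ to force $\gamma\notin X$ as well.

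Define codes for $\Lb_\gamma$-names as before, with the name itself in place of a presentation and with no predicate $X$. If $\tup{V_\alpha,\in,A,a}\prec\tup{V_\beta,\in,A,b}$ for two such codes, then the induced embedding fixes $\Lb_\alpha$ pointwise and lifts for every $K$. So it is forced that
\begin{equation}\tag{$\dagger$}
\tup{V_\alpha,\in,A,X,\dot B_a}\prec\tup{V_\beta,\in,A,X,\dot B_b}.
\end{equation}

Suppose $\kappa$ is strongly $A$-uplifting in $V$, and let a code $a$, a condition $\ell$ and an ordinal $\theta$ be given. Uplift $a$, together with a witness that $\kappa$ is not subtle, to some $\beta$ above $\theta$ and $\dom\ell$. Then $\beta$ is not subtle, so an extension of $\ell$ forces $\beta\in X$. By $(\dagger)$ and density, $\kappa$ is $(A,X)$-uplifting to $X\setminus\theta$ in $V[K]$.

Suppose $\kappa$ is $A$-shrewd in $V$, and that $\ell$ forces $\tup{V_\lambda,\in,A,X}\models\chi(\kappa,\dot B_b)$. After extending $\ell$, we may assume that it lies in some $\Lb_\mu$ and forces there that $|V_\lambda|<\mu$. By Easton's lemma, this guarantees that the rest of $\Lb$ adds nothing to $V_\lambda$. Reflect the existence of such $\ell$, $\lambda$ and $\mu$ as in Theorem \ref{preservation}(2), with $\ell\restrict\kappa$ as a further parameter. We obtain $\alpha<\bar\lambda<\kappa$, a code $a=b\cap V_\alpha$ with $\tup{V_\alpha,\in,A,a}\prec\tup{V_\kappa,\in,A,b}$, and $\bar\ell\in\Lb_\kappa$ with $\bar\ell\restrict\alpha=\ell\restrict\kappa$ that forces $\tup{V_{\bar\lambda},\in,A,X}\models\chi(\alpha,\dot B_a)$. The conditions $\ell$ and $\bar\ell$ are compatible. By $(\dagger)$ and density, $\kappa$ is $(A,X)$-shrewd in $V[K]$.

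Now force over $V[K]$ with the iteration $\P$ for $X$. Since $\kappa\in X$, the principle $\Phi_\kappa(\REG)$ fails, and Theorem \ref{preservation}(1,2,5) gives the remaining claims.
\end{proof}

\section{Further Observations}

In this section $V[G]$ is the extension of the Main Theorem. Let $C^{(n)}$ be the class of $\gamma$ with $V_\gamma\prec_{\Sigma_n}V$. By \cite[Theorem 9.4]{BL}, for $n>0$ a cardinal $\kappa$ is $C^{(n)}$-strongly unfoldable if and only if it satisfies the definition of shrewdness with both $\lambda$ and $\bar\lambda$ required to lie in $C^{(n)}$. By \cite[Theorem 1.17]{BL}, the existence of such a cardinal for each $n$ is equivalent to the scheme ``$\mathrm{Ord}$ is essentially subtle''.

\begin{corollary}
For each $n>0$ there is $m$ such that every $C^{(m)}$-strongly unfoldable cardinal of $V$ is $C^{(n)}$-strongly unfoldable in $V[G]$. So if $\mathrm{Ord}$ is essentially subtle, it remains so in an extension where $\Phi_\kappa(\REG)$ fails for all $\kappa$.
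\end{corollary}

\begin{proof}
Let $A$ be the class $C^{(n)}$ of $V[G]$. By Lemma \ref{symmetry}(1), it is definable in $V$ without parameters. For large $m$, every $V_\gamma$ with $\gamma\in C^{(m)}$ computes it correctly. A $C^{(m)}$-strongly unfoldable cardinal is therefore $A$-shrewd, and remains so in $V[G]$. There, applying $A$-shrewdness at $\lambda+1$ for $\lambda\in A$ gives $C^{(n)}$-strong unfoldability.
\end{proof}

The Main Theorem cannot be extended to the predicates of $V[G]$. The reason is the following variant of L\"ucke's theorem from the introduction.

\begin{observation}
Let $\delta$ be inaccessible and let $A$ be a well-order of $V_\delta$. If $\kappa$ is $A$-shrewd in $V_\delta$, then $\Diamond_\kappa(\REG)$ holds.
\end{observation}

\begin{proof}
In the recursion of Observation \ref{JKobs}, always choose the $A$-least pair. The recursion is then uniformly definable in $\tup{V_\lambda,\in,A}$ for limit $\lambda$. If $\kappa$ were good, reflection would give a good $\alpha<\kappa$ with $S_\alpha=S_\kappa\cap\alpha$ and $C_\alpha=C_\kappa\cap\alpha$, which we saw to be impossible.
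\end{proof}

Thus, if $\delta$ is subtle in $V$, then by Theorem \ref{cofinal} and the Main Theorem applied in $V_\delta$, the model $V_\delta[G_\delta]$ has unboundedly many $A$-shrewd cardinals for every ground model $A\of V_\delta$. It has none when $A$ well-orders $V_\delta[G_\delta]$.

Theorem \ref{preservation}(1) allows $T$ to be a singleton, and this takes us past subtlety in consistency strength.

\begin{theorem}
Suppose $\kappa$ is uplifting to $\{\beta\}$. Then $\kappa$ is subtle in $L$. Nevertheless $\kappa$ is still uplifting to $\{\beta\}$ in $V[G]$, where $\Phi_\kappa(\REG)$ fails.
\end{theorem}

\begin{proof}
Only the first claim needs proof. Suppose $\tup{\vec S,C}$ is the $L$-least witness that $\kappa$ is not subtle in $L$. For any $\eta<\kappa^+$ such that $L_\eta\models\ZFC^-$ contains it, uplifting a relation that codes $L_\eta$ gives $j:L_\eta\to L_{\eta'}$ with critical point $\kappa$ and $j(\kappa)=\beta$. Being a witness is absolute, so $j(\tup{\vec S,C})$ is the $L$-least witness at $\beta$. Hence $Y=j(\vec S)_\kappa\in L$ does not depend on $\eta$ or $j$. Choose $\eta$ with $Y\in L_\eta$. Since $\kappa\in j(C)$ and $j(Y)\cap\kappa=j(\vec S)_\kappa$, unboundedly many $\xi\in C$ have $Y\cap\xi=S_\xi$. Any two of them contradict the choice of $\tup{\vec S,C}$.
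\end{proof}

Such $\kappa$ exist below any measurable $\beta$. Otherwise, choose a counterexample $B_\kappa$ for each inaccessible $\kappa<\beta$. A normal measure gives $B\of V_\beta$ with $\tup{V_\kappa,\in,B_\kappa}\prec\tup{V_\beta,\in,B}$ for almost all $\kappa$, a contradiction.

Finally, the restriction to the regulars cannot be removed from our theorems, because the ground model may be $L$. By a theorem of Jensen, the failure of the full $\Diamond_\kappa$ at a Mahlo cardinal implies that $0^\sharp$ exists; see \cite{Zem}. We have not settled whether, from stronger hypotheses, the full $\Diamond_\kappa$ can fail at a weakly compact cardinal. Obstacles to this are described by Ben-Neria and Zhang \cite{BZ}.

\end{document}
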